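# A short proof that minimizing clusters have connected boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman and Neeman proved that an isoperimetric minimizing cluster has bounded and connected boundary in every simply connected homogeneous Riemannian manifold with at most one end. Their proof slides two pieces of the cluster into contact and applies a strong maximum principle for singular minimal hypersurfaces. We give a short proof that uses only basic properties of perimeter, with no regularity theory and no maximum principle. We slide the pieces slightly past contact: an overlap of small volume $w$ saves area of order at least $w^{1-1/n}$, while restoring the volumes costs $O(w)$. The proof also shows that simple connectedness is unnecessary in the one-ended case, and can be weakened to $H^1(M;\mathbb R)=0$ in the compact case.

## 1. Introduction

Throughout, $M$ is a connected homogeneous Riemannian manifold of dimension $n$. It is necessarily complete. We write $|E|$ for the volume of a Borel set $E$, and $P(E)$ for its perimeter. When finite, $P(E)=\mathcal H^{n-1}(\partial^*E)$, where $\partial^*E$ is the reduced boundary. We say that $M$ has *one end* if the complement of every compact set has exactly one unbounded component.

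A *cluster* is a partition $\Omega=(\Omega_0,\dots,\Omega_k)$ of $M$ into Borel sets of finite perimeter, called cells, with $|\Omega_i|<\infty$ for $i\ge1$. Its volume vector, area and boundary are
$$
V(\Omega)=(|\Omega_1|,\dots,|\Omega_k|),\qquad
A(\Omega)=\frac12\sum_{i=0}^kP(\Omega_i),\qquad
\Sigma=\bigcup_{i=0}^k\overline{\partial^*\Omega_i}.
$$
A cluster is *minimizing* if it has least area among all clusters with the same volume vector. The set $\Sigma$ is the boundary considered in [9], where the cells are normalized so that $\partial\Omega_i=\overline{\partial^*\Omega_i}$.

**Theorem.** *Let $M$ be a connected homogeneous Riemannian manifold. Assume that either*

* *$M$ has one end, or*
* *$M$ is compact and $H^1(M;\mathbb R)=0$.*

*Then the boundary $\Sigma$ of every minimizing cluster in $M$ is compact and connected.*

### Previous results

For simply connected $M$, this is the main theorem of Milman and Neeman [9, Theorem 1.1]. The cases of $\mathbb R^n$ and $\mathbb S^n$ were known earlier; see [8, Lemma 9.3]. The theorem has since been used in Wang's work on the multi-bubble problem [12]. I know of no proof of the general statement other than the one in [9].

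That proof follows the classical idea of moving one piece of the cluster by isometries until it touches another. In a general homogeneous manifold, the first contact is not known to occur at regular points. The authors therefore blow up at a contact point. They combine the structure theory of minimizing cones (see [3]) with Wickramasekera's strong maximum principle [13], or alternatively Ilmanen's [5].

To find a piece to move, they first show that $M\setminus\Sigma$ has finitely many components. This uses, among other things, Pittet's theorem on isoperimetric profiles [11]. They then apply a separation theorem from [4].

### What is new

The proof below uses none of these results. It also needs no density estimates and no existence theorem. It has two steps.

1. **Overlap instead of contact (§4).** Push the two pieces until they overlap in a set $W$ of small positive volume. Submodularity of perimeter gives a cluster whose area is smaller by at least $P(W)/2\ge c|W|^{1-1/n}$. Its volumes can be restored at a cost $O(|W|)$, contradicting minimality. The shape of the contact set plays no role.

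2. **Closed one-forms instead of counting components (§5).** Take a function that separates two parts of $\Sigma$, and restrict its differential to the individual cells. The primitive of one of these restrictions identifies a piece that can be moved.

We also use Almgren's volume-fixing and boundedness lemmas, on which [9] relies as well. Both are proved in full in §3.

The cases of the theorem in which $M$ is not simply connected appear to be new in this generality. They include $\mathbb S^1\times\mathbb H^2$, and $SL_2(\mathbb R)$ and $SO(m)$, $m\ge3$, with arbitrary left-invariant metrics. Some hypothesis on $M$ is needed, since the conclusion fails for $\mathbb S^{n-1}\times\mathbb R$ and for $\mathbb R^n/\mathbb Z^n$ [9, Remark 1.2].

## 2. Conventions and standard facts

No one-dimensional manifold satisfies the hypotheses, so let $n\ge2$.

Deleting the cells of volume zero, and relabelling, affects neither minimality nor $\Sigma$. If only one cell remains, then $\Sigma$ is empty. So **we assume from now on that minimizing clusters have $k\ge1$ and that all their cells have positive volume.**

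Let $O_i$ be the largest open set contained in $\Omega_i$ up to a null set. Since $\overline{\partial^*\Omega_i}$ is the support of the distributional gradient of $\mathbf 1_{\Omega_i}$, a point lies outside $\Sigma$ exactly when every $\mathbf 1_{\Omega_i}$ is a.e. constant near it. Thus
$$
M\setminus\Sigma=O_0\sqcup\dots\sqcup O_k. \tag{1}
$$
We write $\|\cdot\|$ for the $\ell^1$ norm on $\mathbb R^k$, and put $d(\Omega,\Omega')=\sum_{i=1}^k|\Omega_i\triangle\Omega_i'|$.

Let $G$ be the identity component of the isometry group of $M$. It is a connected Lie group acting smoothly and transitively on $M$. If $|E|<\infty$, the map $h\mapsto\mathbf 1_{hE}$ is continuous from $G$ to $L^1(M)$, by the density of $C_c(M)$ in $L^1(M)$.

Perimeter is invariant under isometries, complementation and changes on null sets. It is additive on sets with disjoint closures. We use four other textbook facts about sets of finite perimeter.

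**(P1)** $P(E\cup F)+P(E\cap F)\le P(E)+P(F)$.

**(P2)** If $\Phi$ is an $L$-Lipschitz diffeomorphism of $M$, then $P(\Phi E)\le L^{n-1}P(E)$.

**(P3)** Let $B_r$ be the closed ball of radius $r$ about a fixed point. If $|E|<\infty$, then for a.e. $r$,
$$
P(E\cap B_r)+P(E\setminus B_r)\le P(E)+2\frac{d}{dr}|E\cap B_r|.
$$

**(P4)** There is $c>0$ such that $P(W)\ge c|W|^{1-1/n}$ whenever $|W|$ is small enough.

For (P1) and (P2), which are local, see [6, Lemma 12.22 and Proposition 17.1].

For (P3), take a radial cutoff $\eta$ that decreases linearly from $1$ to $0$ between radii $r$ and $r+t$. The total variations of $\eta\mathbf 1_E$ and $(1-\eta)\mathbf 1_E$ sum to at most $P(E)+2\int_E|\nabla\eta|$. Now let $t\to0$ and use lower semicontinuity.

For (P4), fix a small $\rho>0$. The open balls $B=B(x,\rho)$ are all isometric, of volume $b$ say. For $|W|\le b/2$, the relative isoperimetric inequality in $B$ (see [6, Proposition 12.37]) reads $|W\cap B|^{1-1/n}\le CP(W;B)$. Hence $|W\cap B|\le C|W|^{1/n}P(W;B)$. Integrating over $x\in M$ gives $b|W|\le Cb|W|^{1/n}P(W)$.

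## 3. Two classical lemmas

Both lemmas go back to Almgren [1]; see also [6, Chapter 29]. The duality argument at the start of the first proof also appears in [12, Lemma 2.14].

**Lemma 1 (volume fixing).** *For every minimizing cluster $\Omega$ there are $\Lambda,\delta>0$ such that every cluster $\Omega'$ with $d(\Omega,\Omega')\le\delta$ satisfies*
$$
A(\Omega)\le A(\Omega')+\Lambda\,\|V(\Omega')-V(\Omega)\|.
$$

*Proof.* Consider the linear map $X\mapsto\big(\int_{\Omega_i}\operatorname{div}X\big)_{i=1}^k$ on smooth compactly supported vector fields. If $a\in\mathbb R^k$ is orthogonal to its image, then $\sum_{i\ge1}a_i\mathbf 1_{\Omega_i}$ has zero distributional gradient, so it is a.e. constant. It vanishes on $\Omega_0$, and all cells have positive volume, so $a=0$. The map is therefore onto $\mathbb R^k$. Choose fields $X_1,\dots,X_k$ that it sends to the standard basis.

For $s\in\mathbb R^k$, let $\Phi_s$ be the time-one flow of $\sum_js_jX_j$, and let $J_s$ be its Jacobian. Put $v(s)=V(\Phi_s\Omega')$. Then
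$$
\partial_jv_i(s)=\int_{\Omega_i'}\partial_{s_j}J_s .
$$
The integrand is smooth in $(s,x)$, vanishes outside a fixed compact subset of $M$, and equals $\operatorname{div}X_j$ at $s=0$. So, for $\|s\|\le1$,
$$
\|Dv(s)-I\|\le C\big(\|s\|+d(\Omega,\Omega')\big),
$$
with $C$ independent of $\Omega'$. Fix $\delta\in(0,\frac12]$ with $3C\delta\le\frac12$.

Now let $d(\Omega,\Omega')\le\delta$, and put $\varepsilon=\|V(\Omega')-V(\Omega)\|\le\delta$. The map $s\mapsto s-v(s)+V(\Omega)$ is $\frac12$-Lipschitz on the ball $\{\|s\|\le2\varepsilon\}$, and its value at $0$ has norm $\varepsilon$. It therefore maps this ball into itself and has a fixed point $s$. For this $s$ we have $V(\Phi_s\Omega')=V(\Omega)$.

The Lipschitz constant of $\Phi_s$ is $1+O(\|s\|)$. Minimality and (P2) thus give
$$
A(\Omega)\le A(\Phi_s\Omega')\le(1+C'\varepsilon)A(\Omega'),
$$
with $C'$ independent of $\Omega'$. Hence $A(\Omega')\ge(1-C'\varepsilon)A(\Omega)$, and we take $\Lambda=C'A(\Omega)$. ∎

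**Lemma 2 (boundedness).** *The boundary of a minimizing cluster is compact.*

*Proof.* Let $U=M\setminus\Omega_0$ and $m(r)=|U\setminus B_r|$. Then $m$ is nonincreasing and tends to $0$. Let $\Omega^r$ be the cluster with cells $\Omega_i\cap B_r$ for $i\ge1$. We have $d(\Omega,\Omega^r)=\|V(\Omega^r)-V(\Omega)\|=m(r)$.

Apply (P3) to $U,\Omega_1,\dots,\Omega_k$ and add. For a.e. $r$ this gives
$$
2A(\Omega^r)+P(U\setminus B_r)\le2A(\Omega)-4m'(r).
$$
By (P4) and Lemma 1, for a.e. large $r$,
$$
c\,m^{1-1/n}\le2\Lambda m-4m'.
$$
If $m$ never vanished, it would follow that $(m^{1/n})'\le-c/(8n)$ for a.e. large $r$. This is impossible for a positive nonincreasing function. So $m(r)=0$ for some $r$, and the closed set $\Sigma$ lies in $B_r$. ∎

## 4. A minimizing cluster does not split

We first record how to make overlapping sets disjoint at no cost. This is the *uncrossing* argument for symmetric submodular functions, familiar in combinatorial optimization; see [2, §2].

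**Lemma 3.** *Given finitely many sets $Y_i$ of finite perimeter, there are pairwise disjoint sets $Y_i'\subset Y_i$ with the same union and with $P(Y_i')\le P(Y_i)$ for each $i$.*

*Proof.* Applying (P1) to $Y$ and $M\setminus Z$ gives
$$
P(Y\setminus Z)+P(Z\setminus Y)\le P(Y)+P(Z).
$$
So $Y\cap Z$ can be removed from one of the two sets without increasing its perimeter. Do this for each pair in turn. The union is preserved, and disjoint pairs stay disjoint because the sets only shrink. ∎

Say that a cluster $\Omega$ *splits* if, for some $\ell\in\{0,\dots,k\}$, there are Borel decompositions $\Omega_i=E_i\sqcup F_i$ for all $i\ne\ell$ such that the sets $E=\bigcup_{i\ne\ell}E_i$ and $F=\bigcup_{i\ne\ell}F_i$ satisfy $0<|E|<\infty$ and $|F|>0$, and
$$
P(\Omega_\ell)=P(E)+P(F),\qquad P(\Omega_i)=P(E_i)+P(F_i)\quad(i\ne\ell). \tag{2}
$$
Informally, $E$ and $F$ are two pieces of the cluster separated by the cell $\Omega_\ell$.

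**Proposition 4.** *In a connected homogeneous Riemannian manifold, a minimizing cluster does not split.*

*Proof.* Suppose that $\Omega$ is minimizing and splits. For $h\in G$, put
$$
W_h=hE\cap F,\qquad w(h)=|W_h|.
$$
The function $w$ is continuous and vanishes at the identity. It is positive when $h$ maps a density point of $E$ to a density point of $F$. Since $G$ is connected, the zero set of $w$ is not open. So there is a sequence $h_j\to g$ in $G$ with
$$
w(h_j)>0,\qquad w(h_j)\to w(g)=0. \tag{3}
$$

For each $h\in G$, define a partition $\Omega^h$ of $M$ as follows. The cells $\Omega_i^h$, $i\ne\ell$, are obtained by applying Lemma 3 to the sets $hE_i\cup F_i$. The remaining cell is $\Omega^h_\ell=M\setminus(hE\cup F)$.

*Area.* By Lemma 3, (P1) and (2), we have $P(\Omega_i^h)\le P(\Omega_i)$ for $i\ne\ell$, and $P(\Omega_\ell^h)\le P(\Omega_\ell)-P(W_h)$. Hence
$$
A(\Omega^h)\le A(\Omega)-\tfrac12P(W_h). \tag{4}
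$$

*Volumes.* Put $u_i^h=\mathbf 1_{hE_i}-\mathbf 1_{E_i}$ for $i\ne\ell$, and $u_\ell^h=\mathbf 1_E-\mathbf 1_{hE}$. Since $|E|<\infty$, these functions lie in $L^1(M)$, depend continuously on $h$, and have integral zero.

Outside $W_h$, all the sets $hE_i$ and $F_i$ are pairwise disjoint, so uncrossing changes nothing there. Thus $\mathbf 1_{\Omega_i^h}=\mathbf 1_{\Omega_i}+u_i^h$ on $M\setminus W_h$, for every $i$. On $W_h$ the two sides differ by at most $2$. Therefore
$$
\big\|\mathbf 1_{\Omega_i^h}-\mathbf 1_{\Omega_i}-u_i^h\big\|_{L^1}\le2w(h)\qquad(0\le i\le k). \tag{5}
$$
In particular, $\Omega^h$ is a cluster and
$$
\|V(\Omega^h)-V(\Omega)\|\le2k\,w(h). \tag{6}
$$

*Comparison.* Since $w(g)=0$, (4) and (6) show that $\Omega^g$ is a minimizing cluster, with the same cell volumes and the same area as $\Omega$. By (3) and (5), $d(\Omega^g,\Omega^{h_j})\to0$.

Let $\Lambda$ be the constant of Lemma 1 for the fixed cluster $\Omega^g$. For large $j$, (P4), (4), Lemma 1 and (6) give
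$$
c\,w(h_j)^{1-1/n}\le P(W_{h_j})\le2\big(A(\Omega^g)-A(\Omega^{h_j})\big)\le4k\Lambda\,w(h_j).
$$
This contradicts (3). ∎

## 5. Proof of the theorem

First, *every smooth, compactly supported, closed one-form $\omega$ on $M$ is exact.* This is immediate if $H^1(M;\mathbb R)=0$, and in particular in the simply connected setting of [9]. Otherwise $M$ is noncompact, so any loop $\gamma$ can be moved off the support of $\omega$ by some $h\in G$. Since $G$ is path connected, $h\gamma$ is freely homotopic to $\gamma$. Thus $\int_\gamma\omega=\int_{h\gamma}\omega=0$, and $\omega$ is exact.

Let $\Omega$ be a minimizing cluster. By Lemma 2, $\Sigma$ is compact. Suppose that $\Sigma=K_0\sqcup K_1$, with $K_0$ and $K_1$ compact and nonempty. We show that $\Omega$ splits.

Choose points $x_0\in K_0$ and $x_1\in K_1$, and a function $f\in C_c^\infty(M)$ equal to $0$ near $K_0$ and to $1$ near $K_1$. The support of $df$ is a compact subset of $M\setminus\Sigma$. By (1), each set $S_i=O_i\cap\operatorname{spt}df$ is compact, and $\mathbf 1_{O_i}\,df$ is a smooth closed one-form supported in $S_i$. So we can write
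$$
\mathbf 1_{O_i}\,df=df_i,\qquad f_i\in C^\infty(M).
$$

Since $f-\sum_if_i$ is constant and $f(x_0)\ne f(x_1)$, there is an index $\ell$ with $f_\ell(x_0)\ne f_\ell(x_1)$. But $f_\ell$ is constant on each component of $M\setminus S_\ell$. Hence $x_0$ and $x_1$ lie in different components of this open set. As $M$ is compact or has one end, at least one of these two components is bounded. Call it $D$, and call the other $D'$. Note that $\partial D\subset S_\ell\subset O_\ell$.

Modify the cells on a null set so that $O_\ell\subset\Omega_\ell$. For $i\ne\ell$, put
$$
E_i=\Omega_i\cap D,\qquad F_i=\Omega_i\setminus D.
$$
Their unions $E$ and $F$ lie in the disjoint closed sets $\overline D\setminus O_\ell$ and $M\setminus D$, respectively. Since $E\cup F=M\setminus\Omega_\ell$, the identities (2) hold.

We have $|E|<\infty$ because $D$ is bounded. If $|E|=0$, then $D\subset O_\ell$, which is impossible because $D$ meets $\Sigma$. The same argument with $D'$ gives $|F|>0$.

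Thus $\Omega$ splits, contradicting Proposition 4. Hence $\Sigma$ is connected. ∎

## 6. The single-bubble corollary

Milman and Neeman deduce that an isoperimetric region and its complement are connected [9, Corollary 1.3], by a second application of the strong maximum principle. This also follows from Proposition 4.

Here, and only here, we use a classical regularity fact: a minimizing cluster with $k=1$ satisfies
$$
\mathcal H^{n-1}(\Sigma\setminus\partial^*\Omega_1)=0 \tag{7}
$$
(see [10], or [6, Theorem 21.11] in the Euclidean case). In particular $|\Sigma|=0$, and $O_0,O_1$ are the usual open representatives of the two cells.

**Corollary.** *Let $M$ be a connected homogeneous Riemannian manifold that is compact or has one end. If $(\Omega_0,\Omega_1)$ is minimizing, then $O_0$ and $O_1$ are connected.*

*Proof.* Suppose that $O_i$ is disconnected. Since $\Sigma$ is compact, $O_i$ has a bounded component $E$. Put $F=O_i\setminus E$. Both sets are open and nonempty. Their boundaries lie in $\Sigma$, which has finite $\mathcal H^{n-1}$ measure by (7), so both have finite perimeter.

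At a point of $\partial^*E\cap\partial^*F$, each of $E$ and $F$ has density $\frac12$, so $\Omega_i$ has density $1$. Such a point lies in $\Sigma\setminus\partial^*\Omega_1$. By (7),
$$
P(E)+P(F)\le\mathcal H^{n-1}(\Sigma)=P(\Omega_0)=P(\Omega_1).
$$
Equality holds by (P1). So, after a change on a null set, the cluster splits with $\ell=1-i$. This contradicts Proposition 4. ∎

For further background on clusters and on the classical arguments of §3, see [6, Part IV] and [7, Chapter 13].
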